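# Self-averaging of the overlap on the interaction-flip circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Giardinà and Giberti proved that one combination of overlap moments vanishes after integration over a circle joining a Gaussian spin glass to its flipped copy. Later results of Chatterjee and of Chen and Panchenko control the thermal fluctuations of these overlaps. We control their disorder fluctuations as well. For finite-range models in dimension at most two, at every temperature including zero, the overlap converges to a deterministic function of the angle. The bounds are exponential and uniform in the boundary conditions. This answers a question of Chatterjee for the square lattice and gives a central limit theorem for the free energy and ground state energy of the planar Edwards–Anderson model. In every dimension, we prove self-averaging for suitable nonrandom boundary conditions. For every stable Gaussian model we also prove it, conditionally on the unrotated couplings, at all but a bounded number of length scales.

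## 1. Setting and previous results

Let $\Lambda$ be finite. For $\sigma\in\{\pm1\}^\Lambda$ put $\sigma_X=\prod_{x\in X}\sigma_x$ and

$$-H_g(\sigma)=U(\sigma)+\sum_{\emptyset\ne X\subseteq\Lambda}\Delta_Xg_X\sigma_X. \tag{1}$$

The $g_X$ are independent standard Gaussians, $\Delta_X\ge0$, and $U$ is any nonrandom function. The case $U=0$ is the setting of [CGG].

Fix $\beta\in(0,\infty]$. Let $\omega_g$ be the Gibbs measure and $f(g)=\beta^{-1}\log\sum_\sigma e^{-\beta H_g(\sigma)}$. For $\beta=\infty$, $\omega_g$ is uniform on the ground states and $f=\max(-H_g)$.

For $B\subseteq\Lambda$ define

$$\phi_B(\sigma)=(\Delta_X\sigma_X)_{X\subseteq B},\qquad V_B=\sum_{X\subseteq B}\Delta_X^2,\qquad c^B(\sigma,\tau)=\frac{\phi_B(\sigma)\cdot\phi_B(\tau)}{|B|}.$$

As in [CGG], we assume thermodynamic stability: $V_B\le\bar c|B|$ for all $B$, with a fixed constant $\bar c$.

Let $g'$ be an independent copy of $g$. Rotate the couplings in $B$ by setting

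$$g_X(t)=g_X\cos t+g'_X\sin t\quad(X\subseteq B),\qquad g_X(t)=g_X\quad(X\not\subseteq B).$$

Thus $t=\pi$ flips them. Write $\omega_t=\omega_{g(t)}$ and $F(t)=f(g(t))$. The bracket $\langle\cdot\rangle_{t_1,\dots,t_k}$ averages over independent replicas $\sigma^i\sim\omega_{t_i}$ **and** over the disorder. Put $c_{ij}=c^B(\sigma^i,\sigma^j)$.

The main theorem of [CGG] says that, as $B$ and $\Lambda$ grow,

$$\int_0^\pi\!\!\int_0^\pi\sin^2(t-s)\,\Pi(t,s)\,dt\,ds\to0,\qquad \Pi(t,s)=\langle c_{12}^2\rangle_{t,s}-2\langle c_{12}c_{23}\rangle_{s,t,s}+\langle c_{12}c_{34}\rangle_{t,s,s,t}. \tag{2}$$

For the non-interacting random field, Theorem 3 of [CGG] proves more:

$$\gamma_1\langle c_{12}^2\rangle_{t,s}+\gamma_2\langle c_{12}\rangle_{t,s}^2+\gamma_3\langle c_{12}c_{23}\rangle_{s,t,s}+\gamma_4\langle c_{12}c_{34}\rangle_{t,s,s,t}\to0\quad\text{if }\sum_i\gamma_i=0. \tag{3}$$

The best later results that I know are the following.

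- Integrated identities for non-centered couplings are proved in [CGG2].
- Chatterjee [C1] proved that the expected *thermal* variance of the bond overlap between two Edwards–Anderson (EA) systems with correlated disorder is $O(|\Lambda|^{-1/2})$. Chen and Panchenko [CP] improved the bound and extended it to general Gaussian models. Such bounds give (3) with $\gamma_2=0$ for $t-s\notin\pi\mathbb Z$, and hence (2).
- Whether the *disorder* variance of the thermally averaged EA overlap tends to zero is item 8 in the list of unsolved questions in [C1]. For mixed $p$-spin mean-field models, concentration of the overlap is known [C1, Ch, E].
- Chatterjee [C2] proved a central limit theorem for the free energy of the random field Ising model. He asked about the Ising spin glass, where the decay of correlations used in his proof is unavailable at low temperature.

The preprint [IS] announces overlap self-averaging for replicas with identical disorder, at almost every parameter value. That is a different statement, and we do not use it. Its proof interchanges a small-noise limit with the infinite-volume limit, a step I could not justify.

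## 2. Results

Let $\mathbb E_B$ denote expectation conditional on the unrotated couplings $(g_X)_{X\not\subseteq B}$. For $\rho=\cos(t-s)$ define

$$q_B(\rho)=\mathbb E_B\big[\omega_t\otimes\omega_s(c^B)\big],\qquad W_B(\rho)=\big\langle(c_{12}-q_B(\rho))^2\big\rangle_{t,s}.$$

These depend on $t,s$ only through $\rho$. The quantity $W_B$ measures the fluctuations due to the spins and to all the rotated couplings. If $B=\Lambda$, it is the total variance of $c_{12}$.

A **finite-range model** on $\mathbb Z^d$ has couplings $J_X=\mu_X+\Delta_Xg_X$. The numbers $\mu_X,\Delta_X$ are translation invariant and vanish when $\operatorname{diam}_\infty X>R$, where $R\ge1$. We assume that some $\Delta_X$ is positive, and take $\bar c\ge\sum_{X\ni0}\Delta_X^2$. The EA model, with or without a field, is an example.

Let $B^\circ$ be the set of sites of $B$ at $\ell^\infty$-distance more than $R$ from $\mathbb Z^d\setminus B$, and let $\partial B=B\setminus B^\circ$. For $\eta\in\{\pm1\}^{\partial B}$, let $\omega^\eta_{B,g}$ be the Gibbs measure of $-\sum_{X\subseteq B}J_X\sigma_X$ with the spins on $\partial B$ fixed to $\eta$.

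**Theorem A (dimensions one and two).** Consider a finite-range model with $d\le2$ and $\beta\in(0,\infty]$. There is a deterministic function $q:(-1,1)\to\mathbb R$ with the following property. For every $\rho\in(-1,1)$ and $\varepsilon>0$ there is $c>0$ such that

$$\mathbb E\max_{\eta,\eta'}\ \omega^\eta_{B,g(t)}\otimes\omega^{\eta'}_{B,g(s)}\big(|c^B-q(\rho)|>\varepsilon\big)\le18e^{-c|B|}$$

whenever $\cos(t-s)=\rho$ and $|\partial B|\le c|B|$.

The two boundary conditions may differ, and may depend on both disorders.

Call a stable system (1) a *realization around $B$* if the terms of $-H$ involving spins of $B^\circ$ are exactly the $J_X\sigma_X$ with $X\cap B^\circ\neq\emptyset$. This covers $\Lambda=B$ with free, periodic or fixed boundary conditions, and also $B$ inside a larger system. In a realization, the marginal of $\omega_t$ on $B$ is a mixture of the $\omega^\eta_{B,g(t)}$. Couplings within $\partial B$ change $c^B$ only by $O(|\partial B|/|B|)$. So, along any realizations with $|\partial B|/|B|\to0$, Theorem A gives

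$$\big\langle\big(c_{12}-q(\cos(t-s))\big)^2\big\rangle_{t,s}\to0\qquad\text{for all }t-s\notin\pi\mathbb Z. \tag{SA}$$

All joint moments of such overlaps therefore factorize. In particular, the whole family (3) holds for interacting models when $t-s\notin\pi\mathbb Z$. Also, (SA) answers the question in [C1] for square boxes and tori, for every fixed positive perturbation time.

Theorem A is false for $d\ge3$. In the ordered phase of the random field Ising model [BK], the boundary pairs $(+,+)$ and $(+,-)$ give overlaps of opposite signs. The next two theorems hold in every dimension.

**Theorem B (every stable model).** Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and consider any stable system (1). No finite range or translation invariance is assumed. For $0\le r<1$ and $\ell\le L$, let $\overline W_r(\ell)$ be the average of $\sup_{|\rho|\le r}W_B(\rho)$ over the $L^d$ translates $B$ of $\{1,\dots,\ell\}^d$. Then, for $0<\varepsilon<1$,

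$$\sum_{\ell\le L:\ \overline W_r(\ell)>\varepsilon}\frac1\ell\le C\varepsilon^{-2}\log\frac2\varepsilon,\qquad C=C(d,\bar c,\beta,r).$$

Moreover, every sequence of such systems with $L\to\infty$ and fixed $d,\bar c,\beta$ has a subsequence along which

$$\lim_{\ell\to\infty}\limsup_{L\to\infty}\overline W_r(\ell)=0\qquad\text{for every }r<1.$$

Theorem B yields new identities in the quenched state, because

$$\langle(c_{12}-c_{34})^2\rangle_{t_1,t_2,t_3,t_4}\le4W_B(\rho)\quad\text{if }\cos(t_1-t_2)=\cos(t_3-t_4)=\rho.$$

Thus the overlap is asymptotically invariant, sample by sample, under rotations of the circle.

Exceptional scales cannot be excluded in this generality. Take $U=0$, $\Delta_\Lambda^2=|\Lambda|$, all other $\Delta_X=0$, and $B=\Lambda$. Then $c_{12}$ is asymptotically $\operatorname{sgn}g_\Lambda(t)\operatorname{sgn}g_\Lambda(s)$. Its thermal variance vanishes, but $W_B$ does not.

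**Theorem C (whole volume, every dimension).** For every finite-range model, every $d$ and every $\beta\in(0,\infty]$, there are nonrandom functions $\zeta_\ell$ and a deterministic function $q$ such that (SA) holds for the systems

$$\Lambda=B=K_\ell=\{1,\dots,\ell\}^d,\qquad -H=\sum_{X\subseteq K_\ell}J_X\sigma_X+\zeta_\ell(\sigma_{\partial K_\ell}).$$

**Corollary D (central limit theorem).** Consider either any realizations with $d\le2$ and $|\partial B|/|B|\to0$, or the systems of Theorem C. Then $|B|^{-1/2}(F(t)-\mathbb E_BF(t))$ converges in finite-dimensional distributions to a centered Gaussian process with covariance

$$\int_0^{\cos(t-s)}q(\rho)\,d\rho,$$

and $\int_0^1q>0$.

In particular, the free energy and the ground state energy of the two-dimensional Gaussian EA model satisfy a nondegenerate central limit theorem. The flip difference $(F(0)-F(\pi))/\sqrt{|B|}$, whose variance was bounded in [CGG], converges to a possibly degenerate Gaussian of variance $2\int_{-1}^1q$.

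To my knowledge, Theorems A–C and Corollary D are new. They do not cover the overlap at $\rho=\pm1$. For $d\ge3$, we do not prove (SA) for the whole volume with free or periodic boundary conditions.

## 3. A finite-volume inequality

Define

$$Q_B(\rho)=|B|\,\mathbb Eq_B(\rho),\qquad D_B(\rho)=V_B-Q_B(\rho).$$

For each set $B$, only the couplings in that set are rotated. The following proposition bounds the variance of the overlap by the failure of its mean to be additive.

**Proposition 1.** Let $B_1,\dots,B_n$ be disjoint subsets of $B$, where $n\ge0$, and let $|\rho|\le r<1$. Then

$$\Gamma(r):=D_B(r)-\sum_jD_{B_j}(r)\ge0$$

and

$$W_B(\rho)\le\frac{4\bar c^{3/2}}{(1-r)\sqrt{|B|}}\Big(\frac1\beta+\sqrt{\max_jV_{B_j}}+\sqrt{\Gamma(r)}\Big), \tag{4}$$

where an empty maximum is zero. For $\beta<\infty$ and $\rho=\cos(t-s)$,

$$0\le\Pi(t,s)\le\frac{\bar c}{\beta^2|B|(1-|\rho|)}. \tag{5}$$

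Inequality (5) bounds the integrand in (2) by $2\bar c/(\beta^2|B|)$, so it contains (2) in full generality. It is essentially implicit in the method of [C1]. The new part is (4).

We first bound disorder variance by thermal variance. The lemma was suggested by the strong convexity estimates for entropic optimal transport in [D], which use the Prékopa–Leindler inequality. The proof here uses integration by parts. Convexity is also the mechanism behind overlap concentration in [E].

**Lemma 2.** Let $S$ be finite, $\nu:S\to(0,\infty)$, and $\phi:S\to\mathbb R^N$ with $|\phi|\le A$. Let $\xi$ be a standard Gaussian vector and $\omega(\sigma)\propto\nu(\sigma)e^{\xi\cdot\phi(\sigma)}$. For every $\psi:S\to\mathbb R$,

$$\operatorname{Var}\big(\omega(\psi)\big)\le2A\,\mathbb E\operatorname{Var}_\omega(\psi).$$

*Proof.* Put $h(\xi)=\omega(\psi)$, $v=\operatorname{Var}h$ and $m(\xi)=\omega(\phi)$. Let $h=\sum_kh_k$ be the decomposition by Hermite degree. Define

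$$u(\xi)=\sum_{k\ge1}\frac{\nabla h_k(\xi)}k=\int_0^1\mathbb E_{\xi'}\nabla h\big(s\xi+\sqrt{1-s^2}\,\xi'\big)\,ds,$$

where $\xi'$ is an independent copy of $\xi$. This vector field is bounded and has bounded derivatives. The Hermite expansion gives

$$\xi\cdot u-\operatorname{div}u=h-\mathbb Eh,\qquad\mathbb E[\nabla h\cdot u]=v,\qquad\mathbb E|u|^2\le v,\qquad\mathbb E\|\nabla u\|_{\rm HS}^2\le v.$$

We have $\nabla h\cdot u=\operatorname{Cov}_\omega(\psi,u\cdot\phi)$ and $\nabla m=\operatorname{Cov}_\omega(\phi)$. By Cauchy–Schwarz,

$$v^2\le\mathbb E\operatorname{Var}_\omega(\psi)\cdot\mathbb E\sum_{i,j}u_iu_j\partial_im_j.$$

By Gaussian integration by parts, the last factor equals

$$\mathbb E\big[(m\cdot u)(h-\mathbb Eh)\big]-\mathbb E\sum_{i,j}m_ju_i\partial_iu_j.$$

Since $|m|\le A$, each of these two terms has absolute value at most $Av$. ∎

*Proof of Proposition 1.* Assume $\beta<\infty$. The case $\beta=\infty$ follows by bounded convergence. Write $V=V_B$, $\phi=\phi_B$ and $a=|\rho|$. Gradients are taken in $(g_X)_{X\subseteq B}$, so $\nabla f=\omega_g(\phi)$ and $\nabla^2f=\beta\operatorname{Cov}_{\omega_g}(\phi)$.

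Represent the two disorders in $B$ as

$$\sqrt a\,z+\sqrt{1-a}\,\xi,\qquad\sqrt a\,\tilde z+\sqrt{1-a}\,\xi'. \tag{6}$$

Here $z,\xi,\xi'$ are independent standard Gaussian vectors, and $\tilde z=\pm z$ according to the sign of $\rho$. Fix the unrotated couplings for now. With $f$ evaluated at the first disorder, put

$$m(z)=\mathbb E_\xi\nabla f,\qquad M(z)=\mathbb E_\xi\nabla^2f.$$

Then $M$ is positive semidefinite and $\nabla_zm=\sqrt a\,M$. If $v$ is a unit vector supported on $\{X\subseteq B'\}$, where $B'\subseteq B$, integration by parts gives

$$v^TMv=\frac{\mathbb E_\xi[(v\cdot\xi)(v\cdot\nabla f)]}{\sqrt{1-a}}\le\sqrt{\frac{V_{B'}}{1-a}}. \tag{7}$$

*Step 1: reduction to the operator norm $\|M\|$.* Let $\sigma,\tau$ be the two replicas. Let $\Sigma(z)$ be the covariance matrix of $\phi(\sigma)$ given $z$, with both $\xi$ and $\sigma$ averaged. Apply Lemma 2 with $A=\beta\sqrt{(1-a)V}$ to each observable $v\cdot\phi$. The law of total variance gives

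$$\Sigma(z)\preceq\big(\beta^{-1}+2\sqrt{(1-a)V}\big)M(z).$$

Given $z$, the replicas are independent. Hence

$$\operatorname{Var}\big(\phi(\sigma)\cdot\phi(\tau)\mid z\big)=\mathbb E\big[\phi(\tau)^T\Sigma(z)\phi(\tau)\mid z\big]+m(z)^T\Sigma(\tilde z)m(z)\le V\big(\|\Sigma(z)\|+\|\Sigma(\tilde z)\|\big).$$

The conditional mean is $m(z)\cdot m(\tilde z)$. By the Gaussian Poincaré inequality and (7), its variance in $z$ is at most

$$4aV\,\mathbb E_z\|M\|^2\le\frac{4aV^{3/2}}{\sqrt{1-a}}\,\mathbb E_z\|M\|.$$

Add the two contributions and average over the unrotated couplings:

$$|B|^2W_B(\rho)\le\Big(\frac{2V}\beta+\frac{4V^{3/2}}{\sqrt{1-a}}\Big)\mathbb E\|M\|. \tag{8}$$

*Step 2: bounding $\|M\|$.* Write $M=M^0+M^1$, where $M^0$ keeps exactly the entries $(X,Y)$ with $X$ and $Y$ contained in the same $B_j$. The matrix $M^0$ is block diagonal, so (7) gives

$$\|M^0\|\le\sqrt{\max_jV_{B_j}/(1-r)}.$$

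Expand $u_X(g)=\Delta_X\omega_g(\sigma_X)$ in orthonormal Hermite polynomials of all the couplings, with coefficients $\hat u_X(\alpha)$. Put $|\alpha|_{B'}=\sum_{Y\subseteq B'}\alpha_Y$. Then

$$Q_{B'}(\rho)=\sum_{X\subseteq B'}\sum_\alpha\rho^{|\alpha|_{B'}}\hat u_X(\alpha)^2,\qquad\sum_\alpha\hat u_X(\alpha)^2\le\Delta_X^2. \tag{9}$$

Since $M_{XY}=\mathbb E_\xi\partial_Yu_X$, we also have

$$\mathbb EM_{XY}^2=\sum_{\alpha:\,\alpha_Y\ge1}\alpha_Y\,a^{|\alpha|_B-1}\hat u_X(\alpha)^2.$$

For integers $0\le k<l$,

$$(l-k)a^{l-1}\le\sum_{i=k}^{l-1}r^i=\frac{r^k-r^l}{1-r}.$$

So, if $X\subseteq B_j$,

$$(1-r)\sum_Y\mathbb E(M^1_{XY})^2\le\sum_\alpha\big(r^{|\alpha|_{B_j}}-r^{|\alpha|_B}\big)\hat u_X(\alpha)^2.$$

If $X\subseteq B$ is contained in no $B_j$, take $k=0$ to obtain

$$(1-r)\sum_Y\mathbb E(M^1_{XY})^2\le\Delta_X^2-\sum_\alpha r^{|\alpha|_B}\hat u_X(\alpha)^2.$$

Summing over $X\subseteq B$ gives

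$$(1-r)\,\mathbb E\|M^1\|_{\rm HS}^2\le V-\sum_jV_{B_j}+\sum_jQ_{B_j}(r)-Q_B(r)=\Gamma(r). \tag{10}$$

Thus $\Gamma(r)\ge0$ and

$$\mathbb E\|M\|\le(1-r)^{-1/2}\Big(\sqrt{\max_jV_{B_j}}+\sqrt{\Gamma(r)}\Big).$$

Use this in the second term of (8), and use (7) in the first. This proves (4).

*Step 3: proof of (5).* Expand the overlaps and use that $g(t)$ and $g(s)$ are exchangeable. This gives

$$|B|^2\Pi(t,s)=\mathbb E\operatorname{tr}\big(\operatorname{Cov}_{\omega_t}(\phi)\operatorname{Cov}_{\omega_s}(\phi)\big)=\beta^{-2}\,\mathbb E\operatorname{tr}\big(M(z)M(\tilde z)\big).$$

This is nonnegative and at most $\beta^{-2}\mathbb E\|M\|_{\rm HS}^2$. Apply (10) with $n=0$ and $r=a$, noting that $Q_B(a)\ge0$ by (9). ∎

## 4. Proof of Theorem B

Let $\overline D(\ell)$ be the average of $D_B(r)/\ell^d$ over the translates of the cube of side $\ell$. By (9), $0\le\overline D(\ell)\le\bar c$.

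For $m\le\ell$, place $\lfloor\ell/m\rfloor^d$ disjoint cubes of side $m$ in a cube of side $\ell$. They cover a fraction at least $1-dm/\ell$ of it. Square (4), average over translations of this arrangement, and use Jensen's inequality. This gives

$$\overline W_r(\ell)^2\le C_1\big(\overline D(\ell)-\overline D(m)\big)+C_2\frac m\ell, \tag{11}$$

where $C_1,C_2>0$ depend only on $d,\bar c,\beta,r$.

Call $\ell$ bad if $\overline W_r(\ell)>\varepsilon$, and put $k=\max(2,2C_2\varepsilon^{-2})$. Let $\ell_1$ be the least bad length, and let $\ell_{i+1}$ be the least bad length that is at least $k\ell_i$. By (11),

$$\overline D(\ell_{i+1})-\overline D(\ell_i)\ge\frac{\varepsilon^2}{2C_1}.$$

So there are at most $1+2C_1\bar c\,\varepsilon^{-2}$ lengths $\ell_i$. The intervals $[\ell_i,k\ell_i)$ cover all bad lengths, and each contributes at most $1+\log k$ to the harmonic sum. This proves the first assertion.

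For the second, choose a diagonal subsequence along which $\overline D(\ell)$ converges for every $\ell$ and every rational $r\in[0,1)$. Fix such an $r$ and call the limit $D_*(\ell)$. The right side of (11) is nonnegative, so $\liminf_\ell D_*(\ell)\ge D_*(m)$ for every $m$. Hence $D_*(\ell)$ converges as $\ell\to\infty$. In (11), let $L\to\infty$, then $\ell\to\infty$, then $m\to\infty$. This proves the assertion for rational $r$, and $\overline W_r$ is increasing in $r$. ∎

## 5. Proof of Theorem C

For a boundary term $\zeta$, let $q_\ell^\zeta$ be the function $q_{K_\ell}$ of the corresponding system. It is nonrandom. By (9), it is a power series in $\rho$ with nonnegative coefficients whose sum is at most $\bar c$. For strictly positive $w\in C[0,1]$ put

$$\Psi_\ell(w)=\sup_\zeta\int_0^1w(r)q_\ell^\zeta(r)\,dr.$$

The function $\Psi_\ell$ is nonnegative, convex and $\bar c$-Lipschitz in the supremum norm.

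Place $\lfloor\ell/m\rfloor^d$ disjoint cubes $B_j$ of side $m$ in $K_\ell$. Fix the couplings not contained in $B_j$ and sum out the spins outside $B_j$, or maximize over them if $\beta=\infty$. This leaves $f$ unchanged and produces a system of the same form on $B_j$, with a boundary term depending only on $\sigma_{\partial B_j}$. The function $Q_{B_j}$ is determined by $\nabla f$, which exists almost everywhere. Therefore

$$\int_0^1w\,Q_{B_j}\le m^d\Psi_m(w).$$

Finite range gives $V_{K_\ell}-\sum_jV_{B_j}\le C\ell^d(1/m+m/\ell)$. So, for every $\zeta$,

$$0\le\ell^{-d}\int_0^1w\,\Gamma\le\Psi_m(w)-\int_0^1w\,q_\ell^\zeta+C\|w\|_\infty\Big(\frac1m+\frac m\ell\Big). \tag{12}$$

It follows that $\limsup_\ell\Psi_\ell(w)\le\Psi_m(w)+C\|w\|_\infty/m$ for every $m$. Hence $\Psi(w)=\lim_\ell\Psi_\ell(w)$ exists, and it is convex and continuous.

Mazur's theorem says that a continuous convex function on an open convex subset of a separable Banach space is Gateaux differentiable on a dense set. Fix a strictly positive $w$ at which $\Psi$ is Gateaux differentiable. Choose $\zeta_\ell$ so that $q_\ell=q_\ell^{\zeta_\ell}$ satisfies $\int_0^1 wq_\ell\ge\Psi_\ell(w)-1/\ell$.

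*The variance vanishes.* Taking $m=\lfloor\sqrt\ell\rfloor$ in (12) gives $\int_0^1\Gamma=o(\ell^d)$. Given $|\rho|<1$, we can therefore choose $r_\ell\in[\,|\rho|,(1+|\rho|)/2\,]$ with $\Gamma(r_\ell)=o(\ell^d)$. Then (4) gives $W_{K_\ell}(\rho)\to0$.

*The mean converges.* For $h\in C[0,1]$ and small $x$ of either sign,

$$\limsup_\ell\ x\int_0^1hq_\ell\le\Psi(w+xh)-\Psi(w).$$

By differentiability, $\int_0^1hq_\ell$ converges for every $h$. The $q_\ell$ are uniformly bounded analytic functions on the unit disc. Any two subsequential limits agree on $(0,1)$, hence on the disc. By Montel's theorem, $q_\ell$ converges on $(-1,1)$ to a function $q$. This proves (SA). ∎

The variance argument also applies to $w=1$. In that case $\int_0^1q_\ell^\zeta=\ell^{-d}\operatorname{Var}f$, by the covariance identity in Section 7. Thus $W_{K_\ell}(\rho)\to0$ for *every* sequence of boundary terms that asymptotically maximizes the variance of the free energy.

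## 6. Proof of Theorem A

Fix $\rho$, put $a=|\rho|$, and use the representation (6). Given $z$, the overlap is a linear observable of the first replica whose coefficients are independent of $\xi$. The noise $\xi$ then acts as a random field coupled to that observable.

For a cube $K$ of side $\ell$, let $\mathcal V_K=\prod_{X\subseteq K}[-\Delta_X,\Delta_X]$. Write $\omega_K^\eta$ for the Gibbs measure at the first disorder in (6). For $v\in\mathcal V_K$ define

$$O_K(v)=\max_{\eta,\eta'}\ v\cdot\big(\omega_K^\eta(\phi_K)-\omega_K^{\eta'}(\phi_K)\big),\qquad A_K(z)=\max_{v\in\mathcal V_K}\mathbb E_\xi O_K(v),\qquad\theta(\ell)=\frac{\mathbb EA_K}{|K|}.$$

Both $O_K$ and $A_K$ lie in $[0,2\bar c|K|]$ and depend only on the disorder inside $K$. By convexity, the maximum over $v$ is attained at a vertex, so a maximizer can be chosen measurably in $z$.

The next lemma is a weighted form of the Aizenman–Wehr rounding effect [AW]. Its proof follows the strategy of Dario, Harel and Peled [DHP]. We give it in full because our weights are random and our background interaction is random and unbounded.

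**Lemma 3.** If $d\le2$, then $\liminf_{\ell\to\infty}\theta(\ell)=0$.

*Proof.* Fix $\delta>0$.

*Step 1.* We show that there is $p>0$ such that, for all large $\ell$ and every measurable choice $v=v(z)\in\mathcal V_K$,

$$\mathbb P\big(O_K(v)\le3\delta|K|\big)\ge p. \tag{13}$$

Let $v^\circ$ agree with $v$ on $\{X\subseteq K^\circ\}$ and vanish elsewhere. Since $O_K(v)\le O_K(v^\circ)+C\ell^{d-1}$, it suffices to bound below the probability that $O_K(v^\circ)\le2\delta|K|$. That inequality is automatic when $v^\circ=0$.

Otherwise write $\xi=\xi^\perp+Sv^\circ/|v^\circ|$, with $\xi^\perp$ orthogonal to $v^\circ$. Given $(z,\xi^\perp)$, the variable $S$ is standard Gaussian. The boundary energy

$$N=\sum_{X\subseteq K,\ X\not\subseteq K^\circ}|J_X|$$

does not depend on $S$, and $\mathbb EN\le C\ell^{d-1}$. With probability at least $1/2$ we have $N\le2\mathbb EN$. Fix $(z,\xi^\perp)$ in this event.

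Let $f^\eta(s)$ be the function $f$ for the system on $K$ with boundary condition $\eta$, evaluated at $S=s$. Put

$$G^\eta(s)=\frac{|v^\circ|}{\sqrt{1-a}\,|K|}f^\eta(s),\qquad\gamma^\eta(s)=\frac{v^\circ\cdot\omega_K^\eta(\phi_K)}{|K|}\in[-\bar c,\bar c].$$

The function $G^\eta$ is convex and $\gamma^\eta(s)$ is a subgradient, also when $\beta=\infty$. Since $|f^\eta-f^{\eta'}|\le2N$ and $|v^\circ|^2\le\bar c|K|$,

$$\sup_s|G^\eta(s)-G^{\eta'}(s)|\le C\ell^{d/2-1}\le\kappa,$$

with $\kappa>0$ independent of $\ell$. This is the only use of $d\le2$.

Put $h=4\kappa/\delta$. Comparing difference quotients with those for the all-plus boundary condition gives, for every $\eta$,

$$\gamma^+(s-h)-\delta/2\le\gamma^\eta(s)\le\gamma^+(s+h)+\delta/2.$$

Let $n_0=\lceil2\bar c/\delta\rceil$. The nondecreasing function $\gamma^+$ increases by at most $\delta$ on one of the intervals $[3jh,3(j+1)h]$, $0\le j<n_0$. If $S$ lies in the middle third of that interval, then $O_K(v^\circ)\le2\delta|K|$. This proves (13) with $p=\frac12h\varphi(3n_0h)$, where $\varphi$ is the standard Gaussian density.

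*Step 2.* Partition a cube $K$ of side $b\ell$ into $n=b^d$ cubes $K_j$ of side $\ell$. Let $v(z)$ attain $A_K(z)$, and let $v_j$ be its restriction to $K_j$. The marginal of $\omega_K^\eta$ on $K_j$ is a mixture of the measures $\omega_{K_j}^{\eta'}$. Hence

$$\frac{O_K(v)}{|K|}\le Y+\frac C\ell,\qquad Y=\frac1{|K|}\sum_jO_{K_j}(v_j).$$

Given $z$, the summands of $Y$ are independent and lie in $[0,2\bar c/n]$. Thus $\mathbb E|Y-\mathbb E_\xi Y|\le\bar c/\sqrt n$. Also $\mathbb E_\xi Y\le|K|^{-1}\sum_jA_{K_j}(z)$. The right side is again a sum of independent variables in $[0,2\bar c/n]$, and it has mean $\theta(\ell)$. Therefore

$$\mathbb E(Y-\theta(\ell))_+\le2\bar c\,b^{-d/2}.$$

Bound $O_K(v)/|K|$ by $3\delta$ on the event in (13), and by $\theta(\ell)+(Y-\theta(\ell))_++C/\ell$ off it. For large $\ell$ this gives

$$(\theta(b\ell)-3\delta)_+\le(1-p)(\theta(\ell)-3\delta)_++2\bar c\,b^{-d/2}+C/\ell.$$

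Iterating,

$$\limsup_{k\to\infty}\theta(b^k)\le3\delta+2\bar c\,b^{-d/2}/p.$$

Since $p$ does not depend on $b$, this is at most $4\delta$ for large $b$. ∎

*Proof of Theorem A.* Fix $\delta\in(0,1/2)$ and choose $\ell\ge1/\delta$ with $\theta(\ell)\le\delta$. Tile $\mathbb Z^d$ by cubes of side $\ell$. Let $K_1,\dots,K_n$ be the tiles contained in $B$, and put $N=n\ell^d$.

Every other tile that meets $B$ also meets $\partial B$. So $N\ge(1-\delta)|B|$ if $|\partial B|\le\delta\ell^{-d}|B|$, which we assume. With $\Phi=(\phi_{K_j})_{j\le n}$, finite range gives

$$\big|c^B(\sigma,\tau)-N^{-1}\Phi(\sigma)\cdot\Phi(\tau)\big|\le C\delta. \tag{14}$$

Define

$$m_j(z)=\mathbb E_\xi\,\omega^+_{K_j}(\phi_{K_j}),\qquad m(z)=(m_j(z))_{j\le n}.$$

Fix nonrandom $\eta,\eta'$ on $\partial B$, and let $\sigma,\tau$ be the corresponding replicas. Probabilities below include both disorder and spins.

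We use Hoeffding's inequality in the following form. A sum of $n$ independent variables, each in an interval of length $2\bar c\ell^d$, deviates from its mean by more than $\delta N$ with probability at most

$$\pi_n=2e^{-n\delta^2/(2\bar c^2)}.$$

Let $v=(v_j)\in\prod_j\mathcal V_{K_j}$ be random and conditionally independent of $(\xi,\sigma)$ given $z$. Each of the following fails with probability at most $\pi_n$:

1. $\sum_jA_{K_j}(z)\le2\delta N$.
2. $\sum_jO_{K_j}(v_j)\le\sum_jA_{K_j}(z)+\delta N$.
3. $\big|\sum_jv_j\cdot(\omega^+_{K_j}(\phi_{K_j})-m_j(z))\big|\le\delta N$.
4. $\big|\sum_jv_j\cdot(\phi_{K_j}(\sigma)-\omega_{K_j}^{\eta_j}(\phi_{K_j}))\big|\le\delta N$, where $\eta_j=\sigma_{\partial K_j}$.

For item 1, use $\theta(\ell)\le\delta$. For items 2 and 3, condition on $(z,v)$. For item 4, condition also on $\xi$ and on the spins outside $\bigcup_jK_j^\circ$. The configurations in the tiles are then independent, with laws $\omega_{K_j}^{\eta_j}$.

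Combining the four bounds,

$$\mathbb P\big(|v\cdot(\Phi(\sigma)-m(z))|>5\delta N\big)\le4\pi_n. \tag{15}$$

Apply (15) with $v=\Phi(\tau)$. Then apply its analogue for the second replica with $v=m(z)$. Outside an event of probability at most $8\pi_n$,

$$|\Phi(\sigma)\cdot\Phi(\tau)-m(z)\cdot m(\tilde z)|\le10\delta N.$$

The variables $m_j(z)\cdot m_j(\tilde z)$ are i.i.d. and lie in $[-\bar c\ell^d,\bar c\ell^d]$. Write their mean as $\ell^dq_\delta$. The number $q_\delta$ does not depend on $B,\eta,\eta'$. One more use of Hoeffding's inequality, together with (14), gives

$$\mathbb P\big(|c^B-q_\delta|>C_0\delta\big)\le9\pi_n,$$

where $C_0$ depends only on the model.

There are $4^{|\partial B|}$ pairs $(\eta,\eta')$, and $n\ge|B|/(2\ell^d)$. So, for sufficiently small $c>0$ and $|\partial B|\le c|B|$,

$$\mathbb E\max_{\eta,\eta'}\ \omega^\eta_{B,g(t)}\otimes\omega^{\eta'}_{B,g(s)}\big(|c^B-q_\delta|>C_0\delta\big)\le9\cdot4^{|\partial B|}\pi_n\le18e^{-c|B|}.$$

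Applying this with $\delta$ and $\delta'$ to the same large cube shows that $|q_\delta-q_{\delta'}|\le C_0(\delta+\delta')$. Hence $q(\rho)=\lim_{\delta\to0}q_\delta$ exists and $|q(\rho)-q_\delta|\le C_0\delta$. Choose $\delta$ with $2C_0\delta\le\varepsilon$. ∎

## 7. Proof of Corollary D

We use the Gaussian covariance form of Stein's method, which was applied to mixed $p$-spin models in [CDP]. Fix angles $t_j$ and real numbers $\lambda_j$, and let $\rho_{jk}=\cos(t_j-t_k)$. Condition on the unrotated couplings and regard

$$Y=|B|^{-1/2}\sum_j\lambda_j\big(F(t_j)-\mathbb E_BF(t_j)\big)$$

as a function of $G=(g_X,g'_X)_{X\subseteq B}$.

First let $\beta<\infty$. Put $G^u=uG+\sqrt{1-u^2}\,\widehat G$, where $\widehat G$ is an independent copy of $G$. Let $g^u(t)$ be the rotated disorder built from $G^u$. The Gaussian covariance identity gives, for smooth $\psi$ with bounded derivative,

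$$\mathbb E_B[Y\psi(Y)]=\mathbb E_B[T\psi'(Y)],$$

where

$$T=\int_0^1\nabla Y(G)\cdot\nabla Y(G^u)\,du=\sum_{j,k}\lambda_j\lambda_k\rho_{jk}\int_0^1\omega_{g(t_j)}\otimes\omega_{g^u(t_k)}(c^B)\,du.$$

The two disorders in the last integral have correlation $u\rho_{jk}$ inside $B$. Consequently

$$S:=\mathbb E_BT=\mathbb E_BY^2=\sum_{j,k}\lambda_j\lambda_k\int_0^{\rho_{jk}}q_B,\qquad\mathbb E|T-S|\le\|\lambda\|_1^2\int_{-1}^1\sqrt{W_B}.$$

For $\chi(x)=\mathbb E_Be^{ixY}$, the covariance identity gives

$$\big(e^{Sx^2/2}\chi(x)\big)'=-xe^{Sx^2/2}\,\mathbb E_B\big[(T-S)e^{ixY}\big].$$

Integrate over $[0,1]$ and use $S\ge0$:

$$\mathbb E\big|\mathbb E_Be^{iY}-e^{-S/2}\big|\le\frac{\|\lambda\|_1^2}2\int_{-1}^1\sqrt{W_B(\rho)}\,d\rho. \tag{16}$$

This inequality and the formula for $S$ extend to $\beta=\infty$ by letting $\beta\to\infty$ in finite volume.

By (SA), $W_B(\rho)\to0$ and $q_B(\rho)\to q(\rho)$ in $L^2$ for every $|\rho|<1$. Dominated convergence and (16) give

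$$\mathbb Ee^{iY}\to\exp\Big(-\frac12\sum_{j,k}\lambda_j\lambda_k\int_0^{\rho_{jk}}q\Big).$$

This is the asserted convergence.

It remains to show that $\int_0^1q>0$. We follow the variance lower bound in [C1]. Fix $X_0$ with $\Delta_{X_0}>0$, a translate $X\subseteq B^\circ$ of $X_0$, and $x\in X$. Integration by parts gives

$$\mathbb E_B[(g_X^2-1)f]=\Delta_X\,\mathbb E_B\big[g_X\tanh\big(\beta(\Delta_Xg_X+h_X)\big)\big],$$

where the cavity field $h_X$ is independent of $g_X$. When $\beta=\infty$, the hyperbolic tangent is replaced by the sign. Flipping the spin at $x$ shows that

$$|h_X|\le|\mu_X|+\sum_{X'\ni x,\ X'\ne X}|J_{X'}|.$$

So $|h_X|$ is bounded by a model-dependent constant with conditional probability at least $1/2$. The function $h\mapsto\mathbb E[g_X\tanh(\beta(\Delta_Xg_X+h))]$ is continuous and strictly positive. Hence $\mathbb E_B[(g_X^2-1)f]\ge c_0>0$, uniformly in $X$ and $B$.

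There are $(1-o(1))|B|$ such translates, and the variables $(g_X^2-1)/\sqrt2$ are orthonormal. Bessel's inequality gives

$$\int_0^1q=\lim\frac{\mathbb E(f-\mathbb E_Bf)^2}{|B|}\ge\frac{c_0^2}2>0.\qquad∎$$
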